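\documentclass[a4paper,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cP}{\mathcal{P}}
\begin{document}
\title{{\bf Extremal functions of invariant subspaces \\ in Bergman spaces with exponent at most one}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We settle the existence and uniqueness problem for extremal functions of invariant subspaces of the Bergman space $A^{p}$ of the disk, $0<p\leqq 1$. For every $p\leqq 1$ we construct an invariant subspace of index two with no extremal function, and for every $p<1$ one with two extremal functions. The index two is optimal: every invariant subspace of index one has exactly one extremal function. We also show that for every $p<1$ the minimizer defining the $p$-Bergman kernel of a bounded pseudoconvex domain need not be unique. \\
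MSC: 30H20, 47A15, 32A25
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\Delta$ be the unit disk in $\mathbb{C}$ and let $dA$ be the area measure, normalized so that $\Delta$ has area $1$. For $p>0$ the Bergman space $A^{p}$ consists of the holomorphic functions $f$ on $\Delta$ with
\[
\|f\|^{p}:=\int_{\Delta}|f|^{p}\,dA<\infty .
\]
A closed linear subspace $M\neq 0$ of $A^{p}$ is called invariant if $zM\subset M$, and $\dim M/zM$ is called its index. Such a subspace is usually studied through its extremal function, which plays the part of Beurling's inner function (\cite{h1,dkss1,dkss2,ars}).

This article concerns the range $0<p\leqq 1$, in which the unit ball of $A^{p}$ is not weakly compact and, for $p<1$, not convex. We prove that
\begin{enumerate}
\item[(1)] in index two an extremal function need not exist,
\item[(2)] in index two it need not be unique if $p<1$,
\item[(3)] in index one it always exists and is unique.
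\end{enumerate}
The terms are defined as follows.

\begin{definition}{\bf (Extremal function)}
Let $M$ be an invariant subspace of $A^{p}$. For $\lambda\in\Delta$ we set $m_{M}(\lambda):=\min\{\ord_{\lambda}f\,;\,f\in M\}$. Let $c(f)$ be the coefficient of $z^{m_{M}(0)}$ in the Taylor series of $f\in M$. A function $G\in M$ is an extremal function of $M$ if it maximizes $\re c(f)$ on $\{f\in M\,;\,\|f\|\leqq 1\}$. $\square$
\end{definition}

\begin{remark}
We set
\begin{equation}\label{mu}
\mu(M):=\inf\{\|f\|^{p}\,;\,f\in M,\ c(f)=1\}>0 .
\end{equation}
The map $f\mapsto f/\|f\|$ is a bijection from the set of minimizers of (\ref{mu}) onto the set of extremal functions. We shall work with (\ref{mu}). $\square$
\end{remark}

\subsection{The extremal problem}

Let us recall what is known. If $p>1$, every invariant subspace has a unique extremal function, by uniform convexity. If $p=1$, there is at most one. For subspaces defined by a zero set, the theory is due to Hedenmalm \cite{h1} when $p=2$, and to Duren, Khavinson, Shapiro and Sundberg \cite{dkss1,dkss2} for all $p>0$. We need only the case of a single zero.

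\begin{theorem}\label{divisor}(\cite{dkss1,dkss2}, see also \cite[Chapter 5]{ds})
Let $p>0$ and $\lambda\in\Delta\setminus\{0\}$. There is a function $H_{\lambda}$, holomorphic near $\overline{\Delta}$, whose only zero in $\overline{\Delta}$ is a simple zero at $\lambda$, such that $0<H_{\lambda}(0)<1$ and $\|f/H_{\lambda}\|\leqq\|f\|$ for every $f\in A^{p}$ with $f(\lambda)=0$. $\square$
\end{theorem}

By the work of Aleman, Richter and Sundberg \cite{ars}, a singly generated invariant subspace also has a unique extremal function for every $p>0$. But there are invariant subspaces of every index (\cite{abfp,h2,hrs}), and the general case was left open (cf. \cite[Chapter 3]{hkz}, \cite{ds}).

\begin{problem}\label{prob}
Does every invariant subspace of $A^{p}$ have an extremal function when $0<p\leqq 1$? Is the extremal function unique when $0<p<1$? $\square$
\end{problem}

A minimizing sequence for (\ref{mu}) has a locally uniformly convergent subsequence. The difficulty with existence is that the limit has no evident reason to lie in $M$.

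\subsection{Invariant subspaces of index two}

Both parts of Problem \ref{prob} have a negative answer.

\begin{theorem}\label{nonex}
Let $0<p\leqq 1$. There is an invariant subspace of $A^{p}$ of index two, generated by two functions, which has no extremal function. $\square$
\end{theorem}

\begin{theorem}\label{nonuni}
Let $0<p<1$. There is an invariant subspace of $A^{p}$ of index two, generated by two functions, which has two linearly independent extremal functions. $\square$
\end{theorem}

By the facts recalled above, the ranges of $p$ in these theorems are the largest possible. The generators are lacunary series. Such series were used by Borichev \cite{b} and by Abakumov and Borichev \cite{ab} to produce subspaces of prescribed index. For Theorem \ref{nonex} we choose the coefficients by a recursion, which forces every minimizing sequence to carry a fixed amount of mass to $\partial\Delta$.

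Theorem \ref{nonex}, Montel's theorem and Fatou's lemma give the following corollary.

\begin{corollary}
For $0<p\leqq 1$, an invariant subspace of $A^{p}$ with two generators need not contain the pointwise limits of its norm bounded sequences. In particular $A^{1}$ has such a subspace which is not weak-$*$ closed. $\square$
\end{corollary}

\subsection{Invariant subspaces of index one}

The index in Theorems \ref{nonex} and \ref{nonuni} cannot be lowered.

\begin{theorem}\label{one}
Let $0<p\leqq 1$. Every invariant subspace of $A^{p}$ of index one has exactly one extremal function. $\square$
\end{theorem}

No assumption on the number of generators is made here. For $p<1$ the Hahn-Banach theorem is not available in $A^{p}$. In its place we use H\"{o}lder's inequality to pass to a weighted $L^{2}$-space, a device which Tsuji applied to $L^{2/m}$-pseudonorms in \cite[Section 2.2]{t}.

\subsection{Minimizers for the $p$-Bergman kernel}

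The same extremal problem makes sense on a bounded domain $\Omega\subset\mathbb{C}^{n}$. We set
\[
K_{p}(z):=\sup\left\{|f(z)|^{p}\,;\,f\in\mathcal{O}(\Omega),\ \int_{\Omega}|f|^{p}\leqq 1\right\}.
\]
A function $f\in\mathcal{O}(\Omega)$ with $f(z)=1$ and $\int_{\Omega}|f|^{p}=K_{p}(z)^{-1}$ is called a $p$-minimizer at $z$. It always exists, and it is unique if $p\geqq 1$ (Chen and Zhang \cite{cz}). Chen and Yang \cite{cy} proved uniqueness for the limiting problem $p=0$, and showed that the limiting kernel is locally $C^{1,1}$ if $\Omega$ is pseudoconvex. They note that uniqueness is open for $0<p<1$. It fails for all these exponents.

\begin{theorem}\label{kernel}
Let $0<p<1$. There are a bounded pseudoconvex Reinhardt domain $\Omega\subset\mathbb{C}^{2}$ and a point of $\Omega$ at which there are two different $p$-minimizers and $K_{p}$ is not differentiable. If $2/p\notin\mathbb{Z}$, the same holds for an annulus in $\mathbb{C}$. $\square$
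\end{theorem}

\begin{remark}
Our argument does not decide whether $p$-minimizers on plane domains are unique when $2/p$ is an integer greater than $2$. $\square$
\end{remark}

Sections \ref{S2} and \ref{S3} contain the proofs of Theorems \ref{nonex} and \ref{nonuni}. Theorem \ref{one} is proved in Section \ref{S4} and Theorem \ref{kernel} in Section \ref{S5}. These four sections are independent of each other. Two standard lemmas used in Section \ref{S4} are proved in the Appendix.
\vspace{3mm}

\noindent{\bf Conventions}
\begin{itemize}
\item From now on $0<p\leqq 1$. The inequality $|x+y|^{p}\leqq|x|^{p}+|y|^{p}$ is used without comment. Thus $\|f-g\|^{p}$ is a complete metric on $A^{p}$.
\item $C$ denotes positive constants which may change from line to line.
\end{itemize}
\noindent{\bf Notations}
\begin{itemize}
\item We set
\[
I_{r}(f):=\frac{1}{2\pi}\int_{0}^{2\pi}|f(re^{i\theta})|^{p}\,d\theta .
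\]
This is subadditive in $f$. If $f$ is holomorphic on a disk centered at $0$, then $I_{r}(f)$ is nondecreasing in $r$ and $I_{r}(f)\geqq|f(0)|^{p}$.
\item For an integer $N\geqq 0$ we set $e_{N}:=(1+Np/2)^{1/p}z^{N}$. Then
\begin{equation}\label{eN}
\int_{|z|<r}|e_{N}|^{p}\,dA=r^{Np+2},\qquad |f(0)|^{p}\leqq\|e_{N}f\|^{p}\leqq\sup_{r<1}I_{r}(f)\quad(f\in\mathcal{O}(\Delta)).
\end{equation}
\item $[f_{1},f_{2}]$ is the invariant subspace generated by $f_{1}$ and $f_{2}$. We have $\int_{|z|>\rho}|f|^{p}dA\geqq(1-\rho^{2})\|f\|^{p}$, so multiplication by $z-\lambda$ is bounded below on $A^{p}$, locally uniformly in $\lambda\in\Delta$. Hence $zM$ is closed. It follows that $M=[f_{1},f_{2}]$ equals $\mathbb{C}f_{1}+\mathbb{C}f_{2}+zM$ and has index at most two.
\end{itemize}

\section{Proof of Theorem \ref{nonex}}\label{S2}

We approximate (\ref{mu}) by problems in which a part of the mass lies on the circle $\partial\Delta$. At each step this part is moved into a thin annulus at a slightly higher price, and a new place on $\partial\Delta$ is offered at the old price.

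\subsection{Admissible triples}

By a row we mean a pair $\alpha=(\alpha^{1},\alpha^{2})$ of polynomials. Let $\cP$ be the space of columns $h={}^{t}(h_{1},h_{2})$ of polynomials, and let $\cP_{1}:=\{h\in\cP\,;\,h_{1}(0)=1\}$. We write $\alpha h=\alpha^{1}h_{1}+\alpha^{2}h_{2}$.

\begin{definition}\label{adm}
A triple of rows $T=(\Phi,\alpha,\beta)$ is admissible if
\begin{enumerate}
\item[(a)] $\Phi(0)=(1,0)$,
\item[(b)] $\det(\alpha,\beta)$ is a nonzero constant times a power of $z$,
\item[(c)] $\det(\Phi,\beta)$ has no zeros on $\partial\Delta$.
\end{enumerate}
For such $T$, $0<r\leqq 1$ and $h\in\cP$ we set
\[
Q_{r}(T,h):=\int_{|z|<r}|\Phi h|^{p}\,dA+I_{r}(\beta h),\qquad \mu_{r}(T):=\inf_{h\in\cP_{1}}Q_{r}(T,h).\quad\square
\]
\end{definition}

\begin{lemma}\label{dilation}
If $T$ is admissible, then $\mu_{r}(T)\to\mu_{1}(T)$ as $r\to 1$. $\square$
\end{lemma}
{\em Proof.} Clearly $\mu_{r}(T)\leqq\mu_{1}(T)$. Let $S$ be the matrix with rows $\Phi$ and $\beta$. By (c) there are $0<\rho<\rho'<1$ such that $S$ is invertible on $\rho\leqq|z|\leqq 1$. Let $(1+\rho')/2<r<1$ and let $h\in\cP_{1}$ satisfy $Q_{r}(T,h)\leqq\mu_{1}(T)+1$. The constants below do not depend on $r$ or $h$.

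We set $v:=Sh$ and $v_{r}(z):=v(rz)$. By the submean value inequality, $|v|\leqq C$ on $|z|\leqq\rho'$. Hence $|v_{r}-v|\leqq C(1-r)$ on $|z|=\rho$. Expand $S^{-1}v_{r}$ in a Laurent series near $\rho\leqq|z|\leqq 1$, and write
\[
S^{-1}v_{r}=g+w,
\]
where $w$ collects the negative powers of $z$ and $g$ is holomorphic near $\overline{\Delta}$. Since $S^{-1}v=h$ has no negative powers, $w$ is also the negative part of $S^{-1}(v_{r}-v)$. Cauchy's formula on $|z|=\rho$ gives $|w|\leqq C(1-r)$ on $\partial\Delta$. By the maximum principle,
\[
|Sg-v_{r}|\leqq C(1-r)\quad\mbox{on }\overline{\Delta}.
\]
Replacing $g$ by a Taylor polynomial, we may assume $g\in\cP$. Then
\[
Q_{1}(T,g)\leqq r^{-2}Q_{r}(T,h)+C(1-r)^{p},\qquad |g_{1}(0)-1|\leqq C(1-r),
\]
the latter by (a). Testing $\mu_{1}(T)$ with $g/g_{1}(0)$ proves the lemma. $\square$
\vspace{3mm}

The inductive step is the following.

\begin{proposition}\label{step}
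Let $T=(\Phi,\alpha,\beta)$ be admissible, let $0<r<1$, $0<\delta\leqq 1$, $0<\eta<1/2$, and let $\mathcal{F}\subset\cP$ be finite. Then there are an admissible triple $T'=(\Phi',\alpha',\beta')$ and $r'\in(r,1)$ with the following properties.
\begin{enumerate}
\item[(1)] $\beta'=\varepsilon\alpha$ for some $\varepsilon>0$, and $I_{1}(\beta'h)\leqq\eta$ for $h\in\mathcal{F}$.
\item[(2)] $\|\Phi'h-\Phi h\|^{p}\leqq(1+3\delta)\,(I_{1}(\beta h)+I_{1}(\beta'h))$ for $h\in\cP$.
\item[(3)] $\mu_{1}(T')\leqq\mu_{1}(T)+\eta$.
\item[(4)] $\mu_{r'}(T')\geqq\mu_{1}(T')-\eta$.
\item[(5)] For every $h\in\cP$ there is a number $x\geqq 0$ such that
\[
Q_{r'}(T',h)\geqq(1-2\eta)\,Q_{r}(T,h)+\delta x,\qquad x+I_{r'}(\beta'h)\geqq(1-\eta)\,I_{r}(\beta h).\quad\square
\]
\end{enumerate}
\end{proposition}
To prove it we set $\gamma:=(1+3\delta)^{1/p}$ and
\begin{equation}\label{new}
\beta':=\varepsilon\alpha,\qquad\alpha':=z^{n}\beta-\varepsilon\alpha,\qquad\Phi':=\Phi+\gamma\,e_{N}\,\alpha' .
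\end{equation}
In the next two subsections we choose $\varepsilon$, $n$, $N$ and $r'$, in this order. Property (2) follows from (\ref{eN}). We have $\det(\alpha',\beta')=-\varepsilon z^{n}\det(\alpha,\beta)$ and
\[
\det(\Phi',\beta')=\det(\Phi,\beta')+\gamma\,e_{N}\det(\alpha',\beta').
\]
On $\partial\Delta$ the last term has constant modulus, which tends to infinity with $N$. So for fixed $\varepsilon$ and $n$, the triple $T'$ is admissible for all large $N$.

\subsection{Upper estimate of $\mu_{1}(T')$}

Take $h^{*}\in\cP_{1}$ with $Q_{1}(T,h^{*})\leqq\mu_{1}(T)+\eta/3$. Fix $\varepsilon>0$ so small that (1) holds and
\[
(1+\gamma^{p})\,I_{1}(\varepsilon\alpha h^{*})\leqq\eta/3 .
\]
By (b) there is a column $u$ of Laurent polynomials with $\alpha u=1$ and $\beta u=0$. We set
\[
\tilde{h}:=h^{*}+\varepsilon^{-1}z^{n}(\beta h^{*})\,u .
\]
Fix $n$ so large that $\tilde{h}\in\cP_{1}$ and $\|\Phi\tilde{h}-\Phi h^{*}\|^{p}\leqq\eta/3$. By (\ref{new}),
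\[
\alpha'\tilde{h}=-\varepsilon\alpha h^{*},\qquad\beta'\tilde{h}=z^{n}\beta h^{*}+\varepsilon\alpha h^{*}.
\]
Hence by (\ref{eN}), whatever $N$ is,
\[
Q_{1}(T',\tilde{h})\leqq\|\Phi\tilde{h}\|^{p}+I_{1}(\beta h^{*})+(1+\gamma^{p})\,I_{1}(\varepsilon\alpha h^{*})\leqq\mu_{1}(T)+\eta .
\]
This gives (3).

\subsection{Lower estimate of $Q_{r'}(T',h)$}

Since $\det(\alpha',\beta')$ has no zeros on $1/2\leqq|z|\leqq 1$, there is a constant $C_{0}>0$, independent of $N$ and $h\in\cP$, such that
\begin{equation}\label{C0}
|\Phi h|^{p}\leqq C_{0}\left(|\alpha'h|^{p}+|\beta'h|^{p}\right)\qquad(1/2\leqq|z|\leqq 1).
\end{equation}
For large $N$ define $s\in(0,1)$ by $e_{N}(s)^{p}=C_{0}/\delta$. Then $s^{Np}$ is comparable to $1/N$, so $s\to 1$ and $s^{Np+2}\to 0$ as $N\to\infty$. Fix $N$ so large that $T'$ is admissible and
\[
s>\max(r,1/2),\qquad s^{np}\geqq 1-\eta,\qquad C_{0}(1-s^{2})\leqq\eta,\qquad s^{Np+2}\leqq\delta/20 .
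\]
By Lemma \ref{dilation} we can fix $r'\in(s,1)$ such that (4) holds and $(r')^{Np+2}\geqq 1-\delta/20$.

Let $h\in\cP$ and set
\[
x:=I_{s}(\alpha'h),\qquad t:=I_{r}(\beta h),\qquad t':=I_{r'}(\beta'h).
\]
Since $\alpha'+\beta'=z^{n}\beta$, we have
\begin{equation}\label{flux}
x+t'\geqq I_{s}(\alpha'h)+I_{s}(\beta'h)\geqq s^{np}I_{s}(\beta h)\geqq(1-\eta)\,t .
\end{equation}
On $s<|z|<r'$ we have $C_{0}\leqq\delta|e_{N}|^{p}$, so (\ref{C0}) gives
\[
|\Phi'h|^{p}\geqq(1+2\delta)\,|e_{N}\,\alpha'h|^{p}-C_{0}|\beta'h|^{p}.
\]
We integrate this inequality, using (\ref{eN}) and the monotonicity of the integral means:
\begin{equation}\label{ring}
\int_{s<|z|<r'}|\Phi'h|^{p}\,dA\geqq(1+2\delta)\left(1-\frac{\delta}{10}\right)x-\eta t' .
\end{equation}
In the same way, since $r<s$ and $\gamma^{p}\leqq 4$,
\begin{equation}\label{core}
\int_{|z|<r}|\Phi'h|^{p}\,dA\geqq\int_{|z|<r}|\Phi h|^{p}\,dA-\frac{\delta}{5}\,x .
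\end{equation}
Adding (\ref{ring}) and (\ref{core}), we obtain
\[
Q_{r'}(T',h)\geqq\int_{|z|<r}|\Phi h|^{p}\,dA+(1+\delta)\,x+(1-\eta)\,t' .
\]
By (\ref{flux}), $x+(1-\eta)t'\geqq(1-\eta)^{2}t\geqq(1-2\eta)t$. This gives (5), and Proposition \ref{step} is proved. $\square$

\subsection{Construction of $M$}

We set $\delta_{k}:=2^{-k}$ and $\eta_{k}:=10^{-3}\cdot 4^{-k}$, so that $\sum_{j>k}\eta_{j}=\eta_{k}/3$. We start from the admissible triple $T_{0}$ given by
\[
\Phi_{0}=(1,z),\qquad\alpha_{0}=(0,1),\qquad\beta_{0}=(1,0).
\]
Then $\mu_{1}(T_{0})\leqq 2$. Choose $r_{0}<1$ with $\mu_{r_{0}}(T_{0})\geqq\mu_{1}(T_{0})-\eta_{0}$.

Suppose that $T_{k}=(\Phi_{k},\alpha_{k},\beta_{k})$ and $r_{k}$ are constructed. We set $b_{k}:=\mu_{1}(T_{k})$ and choose $h^{(k)}\in\cP_{1}$ with $Q_{1}(T_{k},h^{(k)})\leqq b_{k}+\eta_{k}$. Then we obtain $T_{k+1}$ and $r_{k+1}$ from Proposition \ref{step}, applied to $T_{k}$, $r_{k}$, $\delta_{k+1}$, $\eta_{k+1}$ and
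\[
\mathcal{F}=\{{}^{t}(1,0),\ {}^{t}(0,1),\ h^{(0)},\dots,h^{(k)}\}.
\]
By (1) and (2), $\Phi_{k}$ converges in $A^{p}\times A^{p}$ to a pair $\Phi=(f_{1},f_{2})$ with $\Phi(0)=(1,0)$. We define
\[
M:=[f_{1},f_{2}]=\mbox{the closure of }\{\Phi h\,;\,h\in\cP\}.
\]
Here $m_{M}(0)=0$ and $c(\Phi h)=h_{1}(0)$. We write $\mu=\mu(M)$.

By (1) and (2) again,
\[
\mu\leqq\|\Phi h^{(j)}\|^{p}\leqq(1+3\delta_{j+1})\,(b_{j}+\eta_{j})+8\sum_{i>j}\eta_{i}.
\]
By (3), $b_{j}\leqq b_{k}+\eta_{k}$ for $j\geqq k$. Letting $j\to\infty$, we see that
\begin{equation}\label{upper}
\mu\leqq b_{k}+\eta_{k}\qquad(k\geqq 0).
\end{equation}

For $h\in\cP$ we set
\[
q_{k}(h):=Q_{r_{k}}(T_{k},h),\qquad t_{k}(h):=I_{r_{k}}(\beta_{k}h).
\]
By (1), $t_{k}(h)\to 0$ as $k\to\infty$ for each fixed $h$. Hence $\limsup_{k}q_{k}(h)\leqq\|\Phi h\|^{p}$. Since $\prod_{j>k}(1-2\eta_{j})\geqq 1-\eta_{k}$, property (5) yields
\begin{equation}\label{lower}
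t_{k}(h)\leqq q_{k}(h)\leqq(1-\eta_{k})^{-1}\|\Phi h\|^{p}\qquad(k\geqq 0).
\end{equation}
Now $\beta_{0}h=h_{1}$, and $\beta_{1}h$ is a positive multiple of $h_{2}$. So (\ref{lower}) shows that $\Phi h\mapsto h(0)$ is well defined and extends to a continuous linear map of $M$ onto $\mathbb{C}^{2}$. This map vanishes on $zM$. Therefore $M$ has index two.

\subsection{Completion of the proof of Theorem \ref{nonex}}

\begin{lemma}\label{escape}
Let $K\geqq 1$ and $h\in\cP_{1}$. If $\|\Phi h\|^{p}\leqq\mu+2^{-K-4}$, then $t_{K}(h)>1/2$. $\square$
\end{lemma}
{\em Proof.} We set $\theta:=2^{-K-4}$ and omit $h$ from the notation. By (\ref{upper}), $\mu\leqq 2+\eta_{0}$. So (\ref{lower}) gives $t_{k}\leqq q_{k}\leqq 3$ for all $k$, and then
\[
q_{k+1}\leqq\mu+\theta+3\eta_{k+1}.
\]
On the other hand $q_{k}\geqq b_{k}-\eta_{k}\geqq\mu-2\eta_{k}$, by (4), the choice of $r_{0}$ and (\ref{upper}). Let $x$ be the number given by (5) at the step from $k$ to $k+1$. Then
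\[
\delta_{k+1}x\leqq q_{k+1}-q_{k}+6\eta_{k+1}\leqq\theta+5\eta_{k}.
\]
The second inequality in (5) now gives
\[
t_{k}-t_{k+1}\leqq x+3\eta_{k+1}\leqq 2^{k+1}\theta+11\cdot 10^{-3}\cdot 2^{-k}.
\]
Summing over $0\leqq k<K$, we get $t_{0}-t_{K}\leqq 1/8+22\cdot 10^{-3}<1/2$. Finally $t_{0}\geqq|h_{1}(0)|^{p}=1$. $\square$
\vspace{3mm}

Suppose that $f\in M$ satisfies $f(0)=1$ and $\|f\|^{p}=\mu$. Take $g^{(i)}\in\cP_{1}$ with $\Phi g^{(i)}\to f$ in $A^{p}$. Fix $j$ such that $\|\Phi g^{(i)}-\Phi g^{(j)}\|^{p}\leqq 1/8$ for all $i\geqq j$. Then fix $K\geqq 1$ such that $t_{K}(g^{(j)})\leqq 1/4$. By (\ref{lower}),
\[
t_{K}(g^{(i)})\leqq t_{K}(g^{(j)})+2\,\|\Phi g^{(i)}-\Phi g^{(j)}\|^{p}\leqq\frac{1}{2}\qquad(i\geqq j).
\]
For large $i$ this contradicts Lemma \ref{escape}. Hence $M$ has no extremal function, and Theorem \ref{nonex} is proved. $\square$

\section{Proof of Theorem \ref{nonuni}}\label{S3}

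In this section $0<p<1$. We construct a family of subspaces $M_{t}$ with two competing candidates for the extremal function, and choose $t$ so that they tie.

\subsection{Construction of the family $M_{t}$}

Since $2^{-p}>1/2$, we can fix $0<\eta\leqq 1/5$ with
\begin{equation}\label{eta}
(1-\eta)(1+2^{-p})>\frac{3}{2}+\eta,\qquad\frac{7}{5}(1-\eta)>\frac{6}{5}+\eta .
\end{equation}
We choose integers $0=N_{0}<N_{1}<\cdots$ and radii $0=\rho_{0}<\rho_{1}<\cdots$ tending to $1$ such that the annuli $L_{j}:=\{\rho_{j}\leqq|z|<\rho_{j+1}\}$ satisfy
\begin{equation}\label{sep}
\int_{L_{j}}|e_{N_{k}}|^{p}\,dA\leqq\frac{\eta^{2}}{100}\,4^{-j-k}\qquad(j\neq k).
\end{equation}
This is done by induction, using (\ref{eN}). Given $N_{0},\dots,N_{k}$, take $\rho_{k+1}$ so close to $1$ that $|e_{N_{0}}|^{p},\dots,|e_{N_{k}}|^{p}$ have sufficiently small mass on $|z|\geqq\rho_{k+1}$. Then take $N_{k+1}$ so large that $|e_{N_{k+1}}|^{p}$ has sufficiently small mass on $|z|<\rho_{k+1}$. We note that (\ref{sep}) implies $\int_{L_{k}}|e_{N_{k}}|^{p}dA\geqq 1/2$.

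For $1/5\leqq t\leqq 4/5$ define $\gamma_{k}>0$ by
\[
\gamma_{0}=1,\qquad\gamma_{1}^{p}=t,\qquad\gamma_{2}^{p}=1-t,\qquad\gamma_{k}^{p}=2^{-k}\eta\quad(k\geqq 3).
\]
Then $2^{-k}\eta\leqq\gamma_{k}^{p}\leqq 1$ for all $k$. For $h=(h_{1},h_{2})\in\mathcal{O}(\Delta)^{2}$ we put $h_{0}:=h_{1}+h_{2}$ and $h_{k+2}:=h_{k}$ for $k\geqq 1$, and set
\[
\|h\|_{t}^{p}:=\sum_{k\geqq 0}\gamma_{k}^{p}\,\|e_{N_{k}}h_{k}\|^{p},\qquad F_{t}h:=\sum_{k\geqq 0}\gamma_{k}\,e_{N_{k}}h_{k}.
\]
Thus $F_{t}h=f_{1,t}h_{1}+f_{2,t}h_{2}$, where $f_{1,t}:=F_{t}(1,0)$ and $f_{2,t}:=F_{t}(0,1)$ belong to $A^{p}$. The space $X:=\{h\,;\,\|h\|_{t}<\infty\}$ does not depend on $t$.

\begin{lemma}\label{iso}
For $h\in X$ we have $(1-\eta)\|h\|_{t}^{p}\leqq\|F_{t}h\|^{p}\leqq\|h\|_{t}^{p}$. $\square$
\end{lemma}
{\em Proof.} The upper bound is clear. For $i\in\{1,2\}$ and $j\geqq 0$ take $k\in\{j+1,j+2\}$ of the same parity as $i$. Integration over $L_{k}$ gives $I_{\rho_{j+1}}(h_{i})\leqq 2\gamma_{k}^{-p}\|h\|_{t}^{p}$. Hence
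\begin{equation}\label{growth}
I_{\rho_{j+1}}(h_{k})\leqq 2^{j+4}\eta^{-1}\|h\|_{t}^{p}\qquad(j,k\geqq 0).
\end{equation}
Let $g_{k}:=\gamma_{k}e_{N_{k}}h_{k}$. By (\ref{sep}) and (\ref{growth}),
\[
\Sigma:=\sum_{j\neq k}\int_{L_{j}}|g_{k}|^{p}\,dA\leqq\frac{16\,\eta}{100}\sum_{j,k\geqq 0}2^{-j}4^{-k}\,\|h\|_{t}^{p}\leqq\frac{\eta}{2}\,\|h\|_{t}^{p}.
\]
On $L_{j}$ we use $|F_{t}h|^{p}\geqq|g_{j}|^{p}-\sum_{k\neq j}|g_{k}|^{p}$. Summing over $j$, we get $\|F_{t}h\|^{p}\geqq\|h\|_{t}^{p}-2\Sigma$. $\square$
\vspace{3mm}

By (\ref{growth}), bounded subsets of $X$ are normal families. With Fatou's lemma this shows that $X$ is complete. The dilations $h(rz)$ of $h\in X$ converge to $h$ in $X$ as $r\to 1$: this holds for each term of $\|\cdot\|_{t}^{p}$, and dilation does not increase any term. So pairs of polynomials are dense in $X$. By Lemma \ref{iso},
\[
M_{t}:=F_{t}(X)=[f_{1,t},f_{2,t}].
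\]
The map $F_{t}h\mapsto h(0)$ sends $M_{t}$ onto $\mathbb{C}^{2}$ and vanishes on $zM_{t}$. Hence $M_{t}$ has index two.

\subsection{Completion of the proof of Theorem \ref{nonuni}}

We have $c(F_{t}h)=h_{1}(0)+h_{2}(0)$. For $i=1,2$ we set
\[
X_{i}:=\{h\in X\,;\,h_{1}(0)+h_{2}(0)=1,\ |h_{i}(0)|\geqq 1/2\},\qquad\nu_{i}(t):=\inf_{h\in X_{i}}\|F_{t}h\|^{p}.
\]
Then $\mu(M_{t})=\min(\nu_{1}(t),\nu_{2}(t))$.

Each infimum $\nu_{i}(t)$ is attained. Indeed a minimizing sequence is bounded in $X$ by Lemma \ref{iso}, so a subsequence converges locally uniformly. By Fatou's lemma the limit lies in $X_{i}$ and is a minimizer. Moreover $\nu_{i}$ is continuous in $t$. For only $\gamma_{1}$ and $\gamma_{2}$ depend on $t$, so by Lemma \ref{iso} the ratio $\|F_{t'}h\|/\|F_{t}h\|$ tends to $1$ as $t'\to t$, uniformly in $h\neq 0$.

The constant pairs $(1,0)$ and $(0,1)$ give
\begin{equation}\label{test}
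\nu_{1}(t)\leqq 1+t+\eta,\qquad\nu_{2}(t)\leqq 2-t+\eta .
\end{equation}
For $h\in X_{1}\cup X_{2}$, Lemma \ref{iso} and (\ref{eN}) give
\begin{equation}\label{conc}
\|F_{t}h\|^{p}\geqq(1-\eta)\left(1+t\,|h_{1}(0)|^{p}+(1-t)\,|h_{2}(0)|^{p}\right).
\end{equation}
By (\ref{eta}), (\ref{test}) and (\ref{conc}), we have $\nu_{1}(1/5)<\nu_{2}(1/5)$ and $\nu_{1}(4/5)>\nu_{2}(4/5)$. So there is $t$ with $\nu_{1}(t)=\nu_{2}(t)=\mu(M_{t})$. Let $h'\in X_{1}$ and $h''\in X_{2}$ be minimizers for this $t$.

For $h\in X_{1}\cap X_{2}$ we have
\[
\|F_{t}h\|^{p}\geqq(1-\eta)(1+2^{-p})>\frac{3}{2}+\eta\geqq\mu(M_{t}).
\]
Hence $h'\neq h''$. Since $F_{t}$ is injective, $F_{t}h'$ and $F_{t}h''$ are different minimizers of (\ref{mu}). Both take the value $1$ at $0$, so they are linearly independent. This proves Theorem \ref{nonuni}. $\square$

\section{The case of index one}\label{S4}

In this section we prove Theorem \ref{one}. Let $M$ be an invariant subspace of index one. By Lemma \ref{division} in the Appendix,
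\begin{equation}\label{div}
f\in M,\ \ \ord_{\lambda}f>m_{M}(\lambda)\quad\Longrightarrow\quad\frac{f}{z-\lambda}\in M .
\end{equation}
We call $f\in M$ reduced if $\ord_{\lambda}f=m_{M}(\lambda)$ for every $\lambda\in\Delta$.

\subsection{Removal of extra zeros}

\begin{lemma}\label{reduce}
Let $f\in M$ with $c(f)=1$. If $f$ is not reduced, there is a reduced $g\in M$ with $c(g)=1$ and $\|g\|<\|f\|$. $\square$
\end{lemma}
{\em Proof.} Let $\lambda_{1},\lambda_{2},\dots$ be a finite or infinite list in which each $\lambda\in\Delta$ occurs $\ord_{\lambda}f-m_{M}(\lambda)$ times. The origin does not occur. We set $f_{0}:=f$ and $f_{n}:=f_{n-1}/H_{\lambda_{n}}$, with $H_{\lambda}$ as in Theorem \ref{divisor}. If the list is finite, we keep $f_{n}$ constant after its end. The function $(z-\lambda_{n})/H_{\lambda_{n}}$ is a uniform limit of polynomials on $\overline{\Delta}$, so $f_{n}\in M$ by (\ref{div}).

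Applying Theorem \ref{divisor} to $z^{k}f_{n-1}$, we see by induction that $\|z^{k}f_{n}\|\leqq\|z^{k}f\|$ for all $k,n\geqq 0$. In particular $\|f_{n}\|\leqq\|f\|$, and
\[
\int_{|z|^{kp}\geqq 1/2}|f_{n}|^{p}\,dA\leqq 2\,\|z^{k}f\|^{p}.
\]
The right-hand side is independent of $n$ and tends to $0$ as $k\to\infty$. So a locally uniformly convergent subsequence of $\{f_{n}\}$ converges in $A^{p}$, and its limit $f_{\infty}$ lies in $M$. We have $\|f_{\infty}\|\leqq\|f\|$ and $c(f_{\infty})\geqq 1/H_{\lambda_{1}}(0)>1$. By Hurwitz's theorem $f_{\infty}$ is reduced. We take $g:=f_{\infty}/c(f_{\infty})$. $\square$

\subsection{Passage to a weighted $L^{2}$-space}

The next lemma combines the H\"{o}lder argument of \cite[Section 2.2]{t} with a Cauchy transform argument of the kind familiar from \cite{ars}.

\begin{lemma}\label{dom}
Let $f_{1},f_{2}\in M$, $f_{1}\neq 0$, and suppose that $u:=f_{2}/f_{1}$ is holomorphic on $\Delta$. If $v\in\mathcal{O}(\Delta)$ and $|v|\leqq 1+|u|$, then $vf_{1}\in M$. $\square$
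\end{lemma}
{\em Proof.} We set $d\omega:=|f_{1}|^{p}(1+|u|)^{p-2}dA$. Then
\[
B:=\int_{\Delta}(1+|u|)^{2}\,d\omega=\int_{\Delta}(|f_{1}|+|f_{2}|)^{p}\,dA<\infty .
\]
In particular $v\in L^{2}(\omega)$. By H\"{o}lder's inequality,
\begin{equation}\label{holder}
\int_{\Delta}|wf_{1}|^{p}\,dA\leqq B^{1-\frac{p}{2}}\left(\int_{\Delta}|w|^{2}\,d\omega\right)^{\frac{p}{2}}\qquad(w\in L^{2}(\omega)).
\end{equation}
Hence $W:=\{w\in L^{2}(\omega)\,;\,wf_{1}\in M\}$ is a closed subspace of the Hilbert space $L^{2}(\omega)$. It contains $q$ and $qu$ for every polynomial $q$. By (\ref{div}), applied to $f_{2}-u(\lambda)f_{1}$, it also contains $(u-u(\lambda))/(z-\lambda)$ for every $\lambda\in\Delta$.

Let $\varphi\in L^{2}(\omega)$ be orthogonal to $W$, and set $d\sigma:=\overline{\varphi}\,d\omega$. It is enough to show that $\int v\,d\sigma=0$. The measures $\sigma$ and $u\sigma$ are finite and annihilate the polynomials. Their Cauchy transforms (see Section \ref{CT}) satisfy
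\[
\widehat{u\sigma}(\lambda)-u(\lambda)\widehat{\sigma}(\lambda)=\int\frac{u(z)-u(\lambda)}{z-\lambda}\,d\sigma(z)=0
\]
for almost every $\lambda\in\Delta$. Thus $|v\widehat{\sigma}|\leqq|\widehat{\sigma}|+|\widehat{u\sigma}|$ almost everywhere.

Let $\chi_{\varepsilon}$ be a smooth function with values in $[0,1]$, equal to $1$ on $|z|\leqq 1-2\varepsilon$ and to $0$ on $|z|\geqq 1-\varepsilon$, with $|\partial\chi_{\varepsilon}/\partial\bar{z}|\leqq C/\varepsilon$. By the Cauchy-Pompeiu formula and Fubini's theorem,
\[
\left|\int\chi_{\varepsilon}v\,d\sigma\right|=\left|\int_{\Delta}\frac{\partial\chi_{\varepsilon}}{\partial\bar{z}}\,v\,\widehat{\sigma}\,dA\right|\leqq\frac{C}{\varepsilon}\int_{1-2\varepsilon<|z|<1-\varepsilon}\left(|\widehat{\sigma}|+|\widehat{u\sigma}|\right)dA .
\]
By Lemma \ref{cauchy} the right-hand side tends to $0$ with $\varepsilon$. Hence $\int v\,d\sigma=0$. $\square$

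\subsection{Completion of the proof of Theorem \ref{one}}

Let $f_{1},f_{2}\in M$ be reduced, with $c(f_{1})=c(f_{2})=1$. Then $u=f_{2}/f_{1}$ is holomorphic without zeros, and $u(0)=1$. Let $v$ be the square root of $u$ with $v(0)=1$. By Lemma \ref{dom}, $vf_{1}\in M$. Since $c(vf_{1})=1$, we get $\int_{\Delta}|f_{1}f_{2}|^{p/2}dA\geqq\mu(M)$, that is,
\begin{equation}\label{hell}
\int_{\Delta}\left(|f_{1}|^{\frac{p}{2}}-|f_{2}|^{\frac{p}{2}}\right)^{2}dA\leqq\|f_{1}\|^{p}+\|f_{2}\|^{p}-2\mu(M).
\end{equation}
(The left-hand side is the square of a Hellinger distance, which is used for $p=0$ in \cite{cy}.)

By Lemma \ref{reduce} there is a minimizing sequence $\{g_{n}\}$ for (\ref{mu}) consisting of reduced functions. We may assume that it converges locally uniformly to a function $g$. By (\ref{hell}), $\{|g_{n}|^{p/2}\}$ is a Cauchy sequence in $L^{2}(dA)$. So $\{|g_{n}|^{p}\}$ is uniformly integrable, and $g_{n}\to g$ in $A^{p}$. Hence $g$ lies in $M$ and is a minimizer.

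By Lemma \ref{reduce} every minimizer is reduced. By (\ref{hell}) any two minimizers have the same modulus, so they differ by a constant factor. The normalization $c=1$ shows that they are equal. This proves Theorem \ref{one}. $\square$

\section{Proof of Theorem \ref{kernel}}\label{S5}

In this section $0<p<1$. The argument is parallel to that of Section \ref{S3}, with the two ends of a wide annulus in the roles of $L_{1}$ and $L_{2}$.

\subsection{A weighted problem on an annulus}

Fix $a,b>0$ with $a+b=p$. For $L>0$ let $R_{L}:=\{e^{-L/b}<|z|<e^{L/a}\}$, and for $f\in\mathcal{O}(R_{L})$ set
\[
E(f):=e^{-L}\int_{-L/b}^{L/a}I_{e^{x}}(f)\,e^{ax}\,dx=e^{-L}\int_{-L/b}^{L/a}I_{e^{x}}(zf)\,e^{-bx}\,dx .
\]
By a minimizer at $r\in R_{L}$ we mean a function minimizing $E$ under the condition $f(r)=1$. Minimizers exist by Montel's theorem and Fatou's lemma.

\begin{lemma}\label{annulus}
If $L$ is large, there are a positive number $r\in R_{L}$ and minimizers $g_{1},g_{2}$ at $r$ with $\re g_{1}'(r)\neq\re g_{2}'(r)$. $\square$
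\end{lemma}
{\em Proof.} Fix an interval $J=[r_{1},r_{2}]\subset(0,\infty)$ with $2r_{1}^{p}/b<1/a<r_{2}^{p}/(2b)$. Let $L$ be large, let $r\in J$ and let $f=\sum c_{k}z^{k}$ be a minimizer at $r$. Below, $C$ is independent of $L$, and $o(1)$ refers to $L\to\infty$; both are uniform in $r$ and $f$. Comparison with $1$ and $r/z$ gives
\begin{equation}\label{Eup}
E(f)\leqq\min\left(\frac{1}{a},\frac{r^{p}}{b}\right).
\end{equation}
By the submean value inequality in the variable $\log z$, we have $|f|\leqq C$ on $|z|=e^{L/a-1}$ and $|zf|\leqq C$ on $|z|=e^{-L/b+1}$. Hence
\[
|c_{k}|\leqq Ce^{-k(L/a-1)},\qquad|c_{-1-k}|\leqq Ce^{-k(L/b-1)}\qquad(k\geqq 0).
\]
With $\xi:=c_{0}$ and $\zeta:=c_{-1}/r$, this gives
\begin{equation}\label{xi}
\xi+\zeta=1+o(1),\qquad rf'(r)=-\zeta+o(1).
\end{equation}
It also gives $|\sum_{k<0}c_{k}z^{k}|\leqq C/|z|$ for $|z|\geqq 1$, and $|\sum_{k\geqq 0}c_{k}z^{k}|\leqq C$ for $|z|\leqq 1$. Therefore
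\[
I_{e^{x}}(f)\geqq|c_{0}|^{p}-Ce^{-px}\quad(x\geqq 0),\qquad I_{e^{x}}(zf)\geqq|c_{-1}|^{p}-Ce^{px}\quad(x\leqq 0).
\]
Integrating in $x$, we obtain
\begin{equation}\label{Elow}
E(f)\geqq\frac{1}{a}\,|\xi|^{p}+\frac{r^{p}}{b}\,|\zeta|^{p}-o(1).
\end{equation}

We set $\tau:=\frac{1}{2}+\re\,rf'(r)$. By (\ref{xi}), $\tau\geqq 0$ implies $|\xi|\geqq\frac{1}{2}-o(1)$, and $\tau\leqq 0$ implies $|\zeta|\geqq\frac{1}{2}-o(1)$. We compare (\ref{Eup}) with (\ref{Elow}) and use $2^{-p}>1/2$. For large $L$ we find that $\tau<0$ if $r=r_{1}$, that $\tau>0$ if $r=r_{2}$, and that $\tau\neq 0$ for every $r\in J$.

Fix such an $L$. Let $J_{+}$ (resp. $J_{-}$) be the set of $r\in J$ at which some minimizer has $\tau\geqq 0$ (resp. $\tau\leqq 0$). These sets are nonempty and cover $J$. They are also closed. Indeed, let $f_{i}$ be minimizers at points $s_{i}\to r$. A subsequence converges locally uniformly to some $f$ with $f(r)=1$, and for every $g$ with $g(r)=1$ we have
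\[
E(f)\leqq\liminf E(f_{i})\leqq\lim E(g/g(s_{i}))=E(g).
\]
So $f$ is a minimizer at $r$, and $\tau$ passes to the limit. Since $J$ is connected, there is a point $r\in J_{+}\cap J_{-}$. At this point one minimizer has $\tau>0$ and another has $\tau<0$. $\square$

\subsection{Completion of the proof of Theorem \ref{kernel}}

Take $L,r,g_{1},g_{2}$ as in Lemma \ref{annulus}, and set $K(z):=\sup\{|f(z)|^{p}\,;\,E(f)\leqq 1\}$. Then $K(z)\geqq K(r)|g_{i}(z)|^{p}$ for $i=1,2$, with equality at $z=r$. If $K$ were differentiable at $r$ along the real axis, its derivative would equal $pK(r)\re g_{i}'(r)$ for both $i$. Hence $K$ is not differentiable at $r$.

Suppose first that $2/p\notin\mathbb{Z}$. Choose $k\in\mathbb{Z}$ with $0<2+kp<p$, and take $a:=2+kp$, $b:=p-a$. With respect to Lebesgue measure,
\[
\int_{R_{L}}|z^{k}f|^{p}=2\pi e^{L}E(f).
\]
So $(z/r)^{k}g_{1}$ and $(z/r)^{k}g_{2}$ are two $p$-minimizers of $R_{L}$ at $r$, and $K_{p}$ is a constant multiple of $|z|^{kp}K$.

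For arbitrary $0<p<1$ we take $a=b=p/2$ and
\[
\Omega:=\{(z,w)\in R_{L}\times\mathbb{C}\,;\,|w|^{2}<|z|^{a-2}\}.
\]
This is a bounded pseudoconvex Reinhardt domain. For $F\in\mathcal{O}(\Omega)$, the submean value inequality in $w$ gives
\[
\int_{\Omega}|F|^{p}\geqq 2\pi^{2}e^{L}E(F(\cdot,0)),
\]
with equality if $F$ is independent of $w$. So $g_{1}(z)$ and $g_{2}(z)$ are two $p$-minimizers at $(r,0)$, and $K_{p}(z,0)$ is a constant multiple of $K(z)$. This proves Theorem \ref{kernel}. $\square$

\section{Appendix}

We prove the two auxiliary facts used in Section \ref{S4}.

\subsection{The division property}

For Banach spaces of analytic functions the following lemma is due to Richter \cite{r}. We give a proof which covers $p<1$.

\begin{lemma}\label{division}
If $M$ has index one, then (\ref{div}) holds for every $\lambda\in\Delta$. $\square$
\end{lemma}
{\em Proof.} The functions $f\in M$ with $\ord_{\lambda}f>m_{M}(\lambda)$ form a hyperplane of $M$ containing $(z-\lambda)M$. So (\ref{div}) holds at $\lambda$ if and only if $(z-\lambda)M$ has codimension one in $M$. Let $\Lambda$ be the set of such $\lambda$. By assumption $0\in\Lambda$.

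Fix $\lambda_{0}\in\Delta$ and $g\in M$ with $\ord_{\lambda_{0}}g=m_{M}(\lambda_{0})$. Let $D\subset\Delta$ be a closed disk centered at $\lambda_{0}$ such that $g$ has no zeros in $D\setminus\{\lambda_{0}\}$. For $f\in M$ the quotient $f/g$ is holomorphic near $D$, and $|f/g|\leqq C\|f\|$ on $D$ by the maximum principle. For $\lambda\in D$ define
\[
U_{\lambda}:\mathbb{C}\oplus M\to M,\qquad U_{\lambda}(y,f):=yg+(z-\lambda)f .
\]
Since $y=(U_{\lambda}(y,f)/g)(\lambda)$, the operators $U_{\lambda}$ are bounded below uniformly in $\lambda\in D$. Moreover $U_{\lambda}$ is onto if and only if $\lambda\in\Lambda$.

The Neumann series is available, because $\|\cdot\|^{p}$ is subadditive and $M$ is complete. Hence there is $\varepsilon>0$ with the following property: if $\lambda,\lambda'\in D$, $|\lambda-\lambda'|<\varepsilon$ and $U_{\lambda}$ is onto, then $U_{\lambda'}$ is onto. So either $D\subset\Lambda$ or $D\cap\Lambda=\emptyset$. Since $\Delta$ is connected, $\Lambda=\Delta$. $\square$

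\subsection{Cauchy transforms of annihilating measures}\label{CT}

For a finite complex measure $\sigma$ on $\Delta$ we set $\widehat{\sigma}(\lambda):=\int(z-\lambda)^{-1}d\sigma(z)$. The integral converges absolutely for almost every $\lambda$. Let $S_{\varepsilon}:=\{1-2\varepsilon<|\lambda|<1-\varepsilon\}$.

\begin{lemma}\label{cauchy}
If $\sigma$ annihilates the polynomials, then $\varepsilon^{-1}\int_{S_{\varepsilon}}|\widehat{\sigma}|\,dA\to 0$ as $\varepsilon\to 0$. $\square$
\end{lemma}
{\em Proof.} For $\lambda\in\Delta$ the measure $\sigma$ annihilates $\bar{\lambda}/(1-\bar{\lambda}z)$. Adding this function to the Cauchy kernel, we get
\[
\widehat{\sigma}(\lambda)=\int\frac{1-|\lambda|^{2}}{(z-\lambda)(1-\bar{\lambda}z)}\,d\sigma(z).
\]
For $\lambda\in S_{\varepsilon}$ and $z\in\Delta$ we have $1-|\lambda|^{2}\leqq 4\varepsilon$ and $|1-\bar{\lambda}z|\geqq\max(|z-\lambda|,\varepsilon)$. Hence
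\[
\frac{1}{\varepsilon}\int_{S_{\varepsilon}}|\widehat{\sigma}|\,dA\leqq 4\int P_{\varepsilon}\,d|\sigma|,\qquad P_{\varepsilon}(z):=\int_{S_{\varepsilon}}\frac{dA(\lambda)}{|z-\lambda|\max(|z-\lambda|,\varepsilon)}.
\]
The region $|z-\lambda|<\varepsilon$ contributes at most $2$ to $P_{\varepsilon}(z)$. For $j\geqq 0$, the part of $S_{\varepsilon}$ where $2^{j}\varepsilon\leqq|z-\lambda|<2^{j+1}\varepsilon$ has area at most $C2^{j}\varepsilon^{2}$, so it contributes at most $C2^{-j}$. Thus $P_{\varepsilon}$ is bounded uniformly in $\varepsilon$. Since $P_{\varepsilon}(z)\to 0$ for each $z\in\Delta$, the lemma follows by dominated convergence. $\square$

{\small
\begin{thebibliography}{DKSS2}
\bibitem[AB]{ab} E. Abakumov and A. Borichev, Shift invariant subspaces with arbitrary indices in $\ell^{p}$ spaces, J. Funct. Anal. 188 (2002), 1--26.
\bibitem[ARS]{ars} A. Aleman, S. Richter and C. Sundberg, Beurling's theorem for the Bergman space, Acta Math. 177 (1996), 275--310.
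\bibitem[ABFP]{abfp} C. Apostol, H. Bercovici, C. Foias and C. Pearcy, Invariant subspaces, dilation theory, and the structure of the predual of a dual algebra, I, J. Funct. Anal. 63 (1985), 369--404.
\bibitem[B]{b} A. Borichev, Invariant subspaces of given index in Banach spaces of analytic functions, J. Reine Angew. Math. 505 (1998), 23--44.
\bibitem[CY]{cy} B.-Y. Chen and C.-W. Yang, On the zero-order Bergman theory, arXiv:2612.16529 (2026).
\bibitem[CZ]{cz} B.-Y. Chen and L. Zhang, On the $p$-Bergman theory, Adv. Math. 405 (2022), 108516.
\bibitem[DKSS1]{dkss1} P. Duren, D. Khavinson, H. S. Shapiro and C. Sundberg, Contractive zero-divisors in Bergman spaces, Pacific J. Math. 157 (1993), 37--56.
\bibitem[DKSS2]{dkss2} P. Duren, D. Khavinson, H. S. Shapiro and C. Sundberg, Invariant subspaces in Bergman spaces and the biharmonic equation, Michigan Math. J. 41 (1994), 247--259.
\bibitem[DS]{ds} P. Duren and A. Schuster, Bergman Spaces, Math. Surveys and Monographs 100, Amer. Math. Soc. (2004).
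\bibitem[H1]{h1} H. Hedenmalm, A factorization theorem for square area-integrable analytic functions, J. Reine Angew. Math. 422 (1991), 45--68.
\bibitem[H2]{h2} H. Hedenmalm, An invariant subspace of the Bergman space having the codimension two property, J. Reine Angew. Math. 443 (1993), 1--9.
\bibitem[HKZ]{hkz} H. Hedenmalm, B. Korenblum and K. Zhu, Theory of Bergman Spaces, Graduate Texts in Math. 199, Springer (2000).
\bibitem[HRS]{hrs} H. Hedenmalm, S. Richter and K. Seip, Interpolating sequences and invariant subspaces of given index in the Bergman spaces, J. Reine Angew. Math. 477 (1996), 13--30.
\bibitem[R]{r} S. Richter, Invariant subspaces in Banach spaces of analytic functions, Trans. Amer. Math. Soc. 304 (1987), 585--616.
\bibitem[T]{t} H. Tsuji, Canonical singular hermitian metrics on relative log canonical bundles, arXiv preprint (2010).
\end{thebibliography}
}
\end{document}
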